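\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\hdim}{hdim}
\DeclareMathOperator{\hspec}{hspec}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\aug}{\mathfrak{a}}

\begin{document}

\title[Stratification of the lower $p$-series]{A short proof of the
stratification theorem for the lower $p$-series of analytic pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Lower $p$-series, $p$-adic analytic groups, lattice chains,
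Hausdorff spectrum}
\subjclass[2020]{Primary 20E18; Secondary 22E20, 28A78}

\begin{abstract}
De las Heras, Klopsch and Thillaisundaram proved that the lower
$p$-series of a $\Z_p$-lattice with a pro-$p$ action descends, up to a
bounded error, at constant rational rates along the members of a
suitable basis. From this they obtained a similar description for
$p$-adic analytic pro-$p$ groups, and the finiteness of the associated
Hausdorff spectra. We give short and elementary proofs of these
results. The argument also shows that the denominator of each rate is
at most its multiplicity. For groups of dimension~$d$, this lowers the
bound on the size of the spectrum from $2^d$ to
$\exp\bigl((1+o(1))\sqrt{d\log d}\,\bigr)$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$. This paper is about the speed at which the lower
$p$-series of a $p$-adic analytic pro-$p$ group descends. That speed
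was determined by de las Heras, Klopsch and Thillaisundaram~\cite{HKT},
and our purpose is to give a simpler proof of their results.

\smallskip

The \emph{lower $p$-series} $\mathcal{L}$ of a pro-$p$ group $G$ has
the terms
\[
  P_1(G)=G, \qquad P_{i+1}(G)=\overline{P_i(G)^p\,[P_i(G),G]}
  \quad (i\in\N).
\]
It has a linear counterpart. Let $L$ be a $\Z_p$-lattice of
dimension~$d$, that is, a free $\Z_p$-module of rank~$d$, on which $G$
acts continuously and linearly from the right. Let $\aug$ be the ideal
of $\Z_pG$ generated by $p$ and the elements $g-1$ for $g\in G$. The
\emph{lower $p$-series of $L$} consists of the open submodules
\[
  L_i=L\aug^i \qquad (i\in\N_0).
\]

For two sequences $X_i$, $Y_i$ of $\Z_p$-submodules of a $\Q_p$-vector
space, we write $X_i\preceq Y_i$ if there is $c\in\N_0$ such that
$p^cX_i\subseteq Y_i$ for all~$i$. We write $X_i\sim Y_i$ if
$X_i\preceq Y_i\preceq X_i$. In the terminology of~\cite{HKT}, a
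\emph{stratification} of the series $L_i$ is a series
\[
  L_i^*=\bigoplus_{k=1}^d p^{\lfloor i\xi_k\rfloor}\Z_p\,x_k
  \qquad\text{with}\qquad L_i^*\sim L_i .
\]
Here the \emph{frame} $(x_1,\ldots,x_d)$ is a basis of $L$, and the
\emph{growth rates} $\xi_1\le\ldots\le\xi_d$ are positive real numbers.

\begin{theorem}\label{thm:lattice}
Let a pro-$p$ group $G$ act continuously on a $\Z_p$-lattice $L$ of
dimension~$d$. Then the lower $p$-series of $L$ has a stratification.
All of its stratifications have the same growth rates, and each of
them has the following properties, in the notation above.
\begin{enumerate}
\item The growth rates are rational and lie in $[1/d,1]$.
\item If $\xi_e<\xi_{e+1}$, then $\Z_px_1\oplus\ldots\oplus\Z_px_e$ is
  $G$-invariant.
\item Every term $L_i^*$ is $G$-invariant.
\item A growth rate with denominator $b$ occurs at least $b$ times
  among $\xi_1,\ldots,\xi_d$.
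\end{enumerate}
\end{theorem}

Except for part~(4), which appears to be new, this is
\cite[Thm.~1.1]{HKT}. The proof given there is the only earlier one
that we know of. It uses a rigidity property to treat the case where
$\Q_p\otimes L$ is simple, and then argues by induction, factoring out
a simple submodule. The difficulty is that such a submodule may
descend more slowly inside $L$ than it does on its own. Overcoming
this takes auxiliary results on submodules and on commensurable
lattices, an extremal choice of complement, a case distinction and a
compactness argument over deformations of the complement.

We factor out instead the part of $L$ along which the series descends
most slowly. This part splits off up to a bounded error, whichever
$\Z_p$-complement one takes, so no extension problem arises. It remains
to show that the part is non-zero and that its rate is rational. Both
facts come from one observation about a periodic chain of lattices;
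see Proposition~\ref{pro:slowest}. Simple modules play no role.

The method has precedents in other settings, although we use no result
from them. Removing the smallest slope first, with a Fitting-type
argument, is familiar from slope filtrations of $F$-crystals and
$p$-divisible groups \cite{Ka79,Zi01}. The number $p^{-\xi_1}$ is the
joint spectral radius of $\aug$ acting on~$L$, and our chain of
lattices is an ultrametric form of the norm of Rota and
Strang~\cite{RS60}. Breuillard's theorem on ultrametric joint spectral
radii \cite[Thm.~7]{Br22} offers another route to the rationality of
$\xi_1$ and to the bound $L_i\preceq p^{\lfloor i\xi_1\rfloor}L$.
Finally, improving a lattice chain on whose layers the action is
nilpotent is the idea behind Bushnell's fundamental
strata~\cite{Bu87}.

\smallskip

For groups, Theorem~\ref{thm:lattice} has the following consequences,
which are \cite[Thm.~1.2, Cor.~1.3 and~1.4]{HKT}. As in that paper, we
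view a uniform (that is, uniformly powerful) subgroup as a lattice.
We need only its additive structure, and can do without the Lie
bracket, the Hausdorff series and Haar measure.

\begin{theorem}\label{thm:group}
For every $p$-adic analytic pro-$p$ group $G$ of dimension $d$ one can
find a uniform term $U=P_j(G)$ of the lower $p$-series, a minimal
generating set $x_1,\ldots,x_d$ of~$U$, rational numbers
$1/d\le\xi_1\le\ldots\le\xi_d\le1$ and $c\in\N_0$ with the following
property. Whenever $i\ge\max\{j+2cd,\,6cd\}$, the ordered products
\[
  \check U_i=\prod_{k=1}^d
  \overline{\bigl\langle x_k^{\,p^{\lfloor(i-j)\xi_k\rfloor+c}}\bigr\rangle}
  \qquad\text{and}\qquad
  \hat U_i=\prod_{k=1}^d
  \overline{\bigl\langle x_k^{\,p^{\lfloor(i-j)\xi_k\rfloor-c}}\bigr\rangle}
\]
are open normal subgroups of $G$, and
\[
  \check U_i\subseteq P_i(G)\subseteq\hat U_i,
  \qquad \hat U_i/\check U_i\cong(\Z/p^{2c}\Z)^d .
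\]
\end{theorem}

\begin{corollary}\label{cor:index}
Given data as in Theorem~\ref{thm:group}, put
$\sigma=\xi_1+\ldots+\xi_d$. Then, for $i\ge\max\{j+2cd,\,6cd\}$,
\[
  \bigl\lvert\,\log_p\lvert G:P_i(G)\rvert-\log_p\lvert G:P_j(G)\rvert
  -\lfloor(i-j)\sigma\rfloor\,\bigr\rvert\le d(c+1).
\]
\end{corollary}

\begin{corollary}\label{cor:unique}
The numbers $\xi_1,\ldots,\xi_d$ in Theorem~\ref{thm:group} depend
only on~$G$.
\end{corollary}

These results were motivated by Hausdorff dimension. For a closed
subgroup $H$ of an infinite finitely generated pro-$p$ group~$G$, the
\emph{Hausdorff dimension} with respect to $\mathcal{L}$ is
\[
  \hdim_G^{\mathcal{L}}(H)=\liminf_{i\to\infty}
  \frac{\log_p\lvert HP_i(G):P_i(G)\rvert}{\log_p\lvert G:P_i(G)\rvert};
\]
see~\cite{BS97}. It is called \emph{strong} if the sequence converges.
Its values, as $H$ varies, form the \emph{Hausdorff spectrum}
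$\hspec^{\mathcal{L}}(G)$. For $p$-adic analytic $G$, Barnea and
Shalev~\cite{BS97} showed that the analogous dimension for the
$p$-power series is $\dim(H)/\dim(G)$. Klopsch, Thillaisundaram and
Zugadi-Reizabal \cite[Ex.~4.1]{KTZ19} found that this formula fails
for~$\mathcal{L}$. Its replacement is \cite[Thm.~1.5]{HKT}, which we
also reprove.

\begin{theorem}\label{thm:spectrum}
Let $G$ be a $p$-adic analytic pro-$p$ group of dimension $d\ge1$,
with $\xi_1,\ldots,\xi_d$ as in Theorem~\ref{thm:group}. Every closed
subgroup $H$ of $G$ has strong Hausdorff dimension
\[
  \hdim_G^{\mathcal{L}}(H)=\frac{\sum_{k\in S}\xi_k}{\xi_1+\ldots+\xi_d}
  \qquad\text{for some } S\subseteq\{1,\ldots,d\}.
\]
Thus $\hspec^{\mathcal{L}}(G)$ is a set of at most $2^d$ rational
numbers.
\end{theorem}

The problem of improving the bound $2^d$ was raised in~\cite{HKT}, and
nilpotent and just infinite groups were treated in~\cite{HKT2}.
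Part~(4) of Theorem~\ref{thm:lattice} gives an improvement in general.
Let $g(d)$ be the largest order of a permutation of $d$ points.
Landau~\cite{La03} proved that $\log g(d)=(1+o(1))\sqrt{d\log d}$.

\begin{corollary}\label{cor:landau}
Every $p$-adic analytic pro-$p$ group $G$ of dimension $d\ge1$
satisfies $\lvert\hspec^{\mathcal{L}}(G)\rvert\le d\,g(d)+1$.
\end{corollary}

On a logarithmic scale this bound is asymptotically attained by
examples from~\cite{HKT}; see Remark~\ref{rem:sharp}.

\medskip

\noindent\textit{Notation.} We put $\N=\{1,2,\ldots\}$ and
$\N_0=\N\cup\{0\}$. Denominators refer to fractions in lowest terms,
and generating sets of pro-$p$ groups are topological ones. A
\emph{lattice in} a finite-dimensional $\Q_p$-vector space is a
compact open $\Z_p$-submodule. The symbols $\preceq$, $\sim$ and
$O(1)$ always refer to the index~$i$. The relation $\preceq$ is
transitive, and it is preserved by taking sums, applying a fixed
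linear map and intersecting with a fixed submodule.

\medskip

\noindent\textit{Organisation.} Section~\ref{sec:strat} contains the
proof of Theorem~\ref{thm:lattice}, from first principles, followed by
the proofs of Theorem~\ref{thm:group} and its corollaries.
Section~\ref{sec:hausdorff} deals with Theorem~\ref{thm:spectrum} and
Corollary~\ref{cor:landau}. The only results quoted in the proofs are
textbook facts from~\cite{DDMS}.

\section{Stratifying the lower \texorpdfstring{$p$}{p}-series}
\label{sec:strat}

Let $G$ and $L$ be as in Theorem~\ref{thm:lattice}, with $d\ge1$, and
put $V=\Q_p\otimes_{\Z_p}L$. If $M$ is a $G$-invariant lattice in~$V$,
then $G$ acts on $M/pM\cong\F_p^{\,d}$ through a finite $p$-group,
hence unipotently. Therefore
\begin{equation}\label{equ:unipotent}
  M\aug^d\subseteq pM .
\end{equation}

We compare $L_i$ with series of constant rate, from below and from
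above. For $t\in\R$ put
\[
  V(t)=\{x\in V\mid p^{\lfloor it\rfloor}\Z_p\,x\preceq L_i\}.
\]
This is a $\Q_p$-subspace of $V$, and it is $G$-invariant because all
the $L_i$ are. Call a positive rational number $t$ \emph{admissible}
if $L_i\preceq p^{\lfloor it\rfloor}L$. For every $G$-invariant
lattice $M$ in $V$ and all $m,n\in\N$,
\begin{equation}\label{equ:criterion}
  M\aug^m\subseteq p^nM \quad\Longrightarrow\quad
  n/m \text{ is admissible},
\end{equation}
since the inclusion gives
$L_i\sim M\aug^i\subseteq p^{n\lfloor i/m\rfloor}M\sim
p^{\lfloor in/m\rfloor}L$. In particular, $1/d$ is admissible
by~\eqref{equ:unipotent}. No admissible number exceeds $1$, because
$p^iL\subseteq L_i$.

\begin{proposition}\label{pro:slowest}
There is a largest admissible number $\xi$, and $V(\xi)\ne0$. More
precisely, $\dim V(\xi)$ is at least the denominator of~$\xi$.
\end{proposition}

\begin{proof}
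Let $t=a/b$ be admissible, with $a,b\in\N$ coprime, and choose $c$
such that $L_i\subseteq p^{\lfloor it\rfloor-c}L$ for all~$i$. Giving
weight $a$ to $\aug$ and weight $b$ to~$p$, we define
\[
  \Lambda_s=\sum_{\substack{i\in\N_0,\ j\in\Z\\ ia+jb\,\ge\,s}}p^jL_i
  \qquad(s\in\Z).
\]
Directly from the definition,
\[
  \Lambda_{s+1}\subseteq\Lambda_s,\qquad
  \Lambda_{s+b}=p\Lambda_s,\qquad
  \Lambda_s\aug\subseteq\Lambda_{s+a}.
\]
As $ia+jb\ge0$ implies $j+\lfloor it\rfloor\ge0$, we have
$L\subseteq\Lambda_0\subseteq p^{-c}L$. Thus all the $\Lambda_s$ are
$G$-invariant lattices in~$V$. If $m,n\in\N$ satisfy $ma+1=nb$, then
$n/m>t$ and $\Lambda_{s+ma+1}=p^n\Lambda_s$. For such $m,n$ and any
$s$, the criterion \eqref{equ:criterion} therefore reads
\begin{equation}\label{equ:improve}
  \Lambda_s\aug^m\subseteq\Lambda_{s+ma+1}
  \quad\Longrightarrow\quad
  \text{the number $n/m>t$ is admissible.}
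\end{equation}
We use this observation twice.

First suppose that $b>d$. The chain
$\Lambda_0\supseteq\Lambda_1\supseteq\ldots\supseteq\Lambda_b=p\Lambda_0$
has $b$ steps and total index~$p^d$, so $\Lambda_s=\Lambda_{s+1}$ for
some~$s$. Solve $ma+1=nb$ with $1\le m<b$. Then
$\Lambda_s\aug^m=\Lambda_{s+1}\aug^m\subseteq\Lambda_{s+ma+1}$, and
\eqref{equ:improve} provides a larger admissible number with a smaller
denominator. By iteration, every admissible number is bounded above by
an admissible number with denominator at most~$d$. There are only
finitely many of the latter, as they lie in $(0,1]$. Hence a largest
admissible number $\xi$ exists.

Now take $t=\xi$ and fix $s\in\{0,\ldots,b-1\}$. The sets
\[
  C_i=(\Lambda_{s-ia}\,\aug^i)\smallsetminus\Lambda_{s+1}
  \qquad(i\in\N_0)
\]
are compact, and they decrease because
$\Lambda_{s-(i+1)a}\,\aug\subseteq\Lambda_{s-ia}$. Since $\xi$ is
maximal, \eqref{equ:improve} with $s-ma$ in place of $s$ shows that
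$C_m\ne\varnothing$ for each of the infinitely many $m\in\N$ with
$b\mid ma+1$. So there is a point $z_s\in\bigcap_iC_i$. For all $i$ we
have
\[
  p^{\lceil i\xi\rceil}z_s\in
  \Lambda_{s-ia+b\lceil i\xi\rceil}\,\aug^i
  \subseteq\Lambda_0\aug^i\subseteq p^{-c}L_i ,
\]
whence $z_s\in V(\xi)$. Finally,
$z_s\in C_0=\Lambda_s\smallsetminus\Lambda_{s+1}$ for each $s$. Thus
$z_0,\ldots,z_{b-1}$ have linearly independent images in
$\Lambda_0/\Lambda_b=\Lambda_0/p\Lambda_0$, and so they are linearly
independent over~$\Q_p$.
\end{proof}

\begin{lemma}\label{lem:flag}
Suppose that
$L_i\sim\bigoplus_{k=1}^dp^{\lfloor i\xi_k\rfloor}\Z_p\,x_k$ for a
basis $x_1,\ldots,x_d$ of $V$ and real numbers
$\xi_1\le\ldots\le\xi_d$. Then each $V(t)$ is spanned by the $x_k$
with $\xi_k\le t$. In particular,
$\xi_k=\min\{t\mid\dim V(t)\ge k\}$.
\end{lemma}

\begin{proof}
A vector $\sum_k\alpha_kx_k$ lies in $V(t)$ if and only if
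$\lfloor it\rfloor-\lfloor i\xi_k\rfloor$ is bounded below for each
$k$ with $\alpha_k\ne0$, that is, if and only if $\xi_k\le t$ for each
such~$k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
We construct a stratification satisfying (1) and~(4) by induction
on~$d$, the case $d=0$ being empty. For $d\ge1$, let
$\xi\in[1/d,1]\cap\Q$ be given by Proposition~\ref{pro:slowest} and
put $N=L\cap V(\xi)$. Then $N$ is non-zero and $G$-invariant, and
$L/N$ is torsion-free. Write $L=N\oplus K$ as a $\Z_p$-module, and let
$\pi\colon L\to K$ be the projection along~$N$. We have
\[
  (1-\pi)(L_i)\preceq p^{\lfloor i\xi\rfloor}N\preceq L_i .
\]
Here the first relation holds because $\xi$ is admissible, and the
second because $N$ is spanned by finitely many elements of $V(\xi)$.
It follows that $\pi(L_i)\subseteq L_i+(1-\pi)(L_i)\preceq L_i$, and
hence
\[
  L_i\subseteq(1-\pi)(L_i)\oplus\pi(L_i)
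  \preceq p^{\lfloor i\xi\rfloor}N\oplus\pi(L_i)\preceq L_i .
\]
Thus $L_i\sim p^{\lfloor i\xi\rfloor}N\oplus\pi(L_i)$. The isomorphism
$L/N\to K$ induced by $\pi$ carries the lower $p$-series $(L_i+N)/N$
of $L/N$ to the series $\pi(L_i)$. By induction, the latter has a
stratification satisfying (1) and~(4). Adjoin a basis of $N$ to its
frame, give the new vectors the rate~$\xi$, and order all vectors by
their rates. The result is a stratification of~$L_i$. It
satisfies~(1), and it satisfies~(4) by the bound on $\dim V(\xi)$.

Now consider any stratification of $L_i$. By Lemma~\ref{lem:flag} it
has the same growth rates as the one just constructed, so (1) and~(4)
hold for it. The same lemma gives
\[
  \bigoplus_{k=1}^e\Z_p\,x_k=L\cap V(\xi_e)
  \quad\text{if }\xi_e<\xi_{e+1},
  \qquad
  L_i^*=\sum_{k=1}^dp^{\lfloor i\xi_k\rfloor}\bigl(L\cap V(\xi_k)\bigr).
\]
Since the spaces $V(t)$ are $G$-invariant, this proves (2) and~(3).
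\end{proof}

We turn to groups. From now on $G$ is a $p$-adic analytic pro-$p$
group of dimension~$d$. We assume $d\ge1$, as the statements for
$d=0$ hold trivially with $U=1$ and $c=0$. The following facts are
taken from~\cite{DDMS}.

\begin{enumerate}
\item[(F1)] The subgroups $P_i(G)$ are open, form a neighbourhood base
  at~$1$, and satisfy $[P_m(G),P_n(G)]\subseteq P_{m+n}(G)$
  \cite[Prop.~1.16]{DDMS}.
\item[(F2)] Every closed subgroup $H$ of $G$ has finite rank. All open
  normal subgroups of $H$ that lie in a suitable neighbourhood of $1$
  are powerful and torsion-free, hence uniform
  \cite[Cor.~8.34, Prop.~3.9, Cor.~4.3, Thm.~4.5]{DDMS}.
\item[(F3)] The operations
  $x+y=\lim_n(x^{p^n}y^{p^n})^{1/p^n}$ and $\lambda x=x^\lambda$ turn
  a uniform group $K$ into a $\Z_p$-lattice of dimension $\dim(K)$.
  Automorphisms of the group are linear, and uniform closed subgroups
  are sublattices, with the induced operations. The sets $p^nK$
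  coincide with the open normal subgroups $K^{p^n}$, which form a
  neighbourhood base at~$1$. Their additive and multiplicative cosets
  agree, and on the Frattini quotient $K/K^p$ addition agrees with
  multiplication \cite[Thm.~3.6, Sec.~4.3, Prop.~4.31]{DDMS}. In
  particular, the bases of the lattice are the minimal generating sets
  of the group.
\item[(F4)] If $y_1,\ldots,y_r$ generate a uniform group $K$, then
  $K=\overline{\langle y_1\rangle}\cdots\overline{\langle y_r\rangle}$
  \cite[Prop.~3.7]{DDMS}.
\end{enumerate}

By (F1) and (F2), we can fix $U=P_j(G)$ such that every open normal
subgroup of $G$ contained in $U$ is uniform. Let $L$ be $U$ viewed as
a lattice, with $G$ acting by conjugation.

\begin{lemma}\label{lem:dictionary}
A subset of $U$ is an open normal subgroup of $G$ if and only if it is
an open $G$-invariant sublattice of~$L$. Moreover, $P_{j+i}(G)=L_i$
for all $i\in\N_0$.
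\end{lemma}

\begin{proof}
An open normal subgroup $H$ of $G$ inside $U$ is uniform, so by (F3)
it is an open $G$-invariant sublattice. Both $H^p[H,G]$ and $H\aug$
contain $H^p=pH$, and modulo this subgroup both are generated by the
elements $x^{-1}x^g\equiv x^g-x$ with $x\in H$ and $g\in G$. Hence
they are equal, and $P_{j+i}(G)=L_i$ follows by induction.

Conversely, let $M$ be an open $G$-invariant sublattice of $L$, and
let $H$ be the subgroup of $U$ generated by~$M$. It is open and normal
in~$G$, hence uniform. As $M$ generates $H/H^p$, where the two group
laws agree, we get $H=M+pH$. Nakayama's lemma yields $H=M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
Take a stratification $L_i^*$ of $L_i$, with frame $(x_1,\ldots,x_d)$
and growth rates $\xi_1,\ldots,\xi_d$. By (F3) the frame is a minimal
generating set of~$U$. Choose $c\in\N_0$ such that
$p^cL_i^*\subseteq L_i\subseteq p^{-c}L_i^*$ for all~$i$.

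Let $i\ge\max\{j+2cd,\,6cd\}$, and put $\check M=p^cL_{i-j}^*$ and
$\hat M=p^{-c}L_{i-j}^*$. From \eqref{equ:unipotent} we obtain
\[
  L_{i-j+2cd}\subseteq p^{2c}L_{i-j}\subseteq\check M
  \subseteq L_{i-j}\subseteq\hat M
  \subseteq p^{-2c}L_{i-j}\subseteq L_{i-j-2cd}.
\]
By Theorem~\ref{thm:lattice}(3) and Lemma~\ref{lem:dictionary}, the
sets $\check M$ and $\hat M$ are therefore open normal subgroups
of~$G$, and
\[
  P_{i+2cd}(G)\subseteq\check M\subseteq P_i(G)\subseteq\hat M
  \subseteq P_{i-2cd}(G)\subseteq U .
\]
Both are uniform. Applying (F3) and (F4) to their bases
$p^{\lfloor(i-j)\xi_k\rfloor\pm c}x_k$, $1\le k\le d$, we find that
$\check M=\check U_i$ and $\hat M=\hat U_i$. As in~\cite{HKT}, the
bound $i\ge6cd$ and (F1) give
\[
  [\hat M,\hat M]\subseteq P_{2i-4cd}(G)\subseteq P_{i+2cd}(G)
  \subseteq\check M .
\]
Since $\check M=p^{2c}\hat M$, the abelian group $\hat M/\check M$ has
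order $p^{2cd}$ and is generated by $d$ elements of order
dividing~$p^{2c}$. It is thus isomorphic to $(\Z/p^{2c}\Z)^d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:index}]
By (F4), the products $x_1^{\,a_1}\cdots x_d^{\,a_d}$ with
$0\le a_k<p^n$ represent all $p^{nd}$ cosets of $U^{p^n}$ in~$U$, so
they form a transversal. Counting modulo $U^{p^n}$ for large~$n$, we
see that $\check U_i$ and $\hat U_i$ have indices $p^{e+cd}$ and
$p^{e-cd}$ in~$U$, where $e=\sum_k\lfloor(i-j)\xi_k\rfloor$. Hence
$\log_p\lvert U:P_i(G)\rvert$ differs by at most $cd$ from~$e$, which
in turn differs by at most $d$ from $\lfloor(i-j)\sigma\rfloor$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unique}]
Keep the lattice $L$ of Lemma~\ref{lem:dictionary}, and let
$U'=P_{j'}(G)$, $x_k'$, $\xi_k'$, $c'$ be any data as in
Theorem~\ref{thm:group}. One of the uniform groups $U$, $U'$ is open
in the other, so by (F3) we may regard $x_1',\ldots,x_d'$ as a basis
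of $V=\Q_p\otimes L$. For large $i$, the open normal subgroups
$\check U_i'$ and $\hat U_i'$ lie in $U$ and are thus uniform. By (F3)
they are the lattices spanned by their $d$ generators
$p^{\lfloor(i-j')\xi_k'\rfloor\pm c'}x_k'$. Since they enclose
$P_i(G)=L_{i-j}$, we get
$L_i\sim\bigoplus_kp^{\lfloor i\xi_k'\rfloor}\Z_p\,x_k'$. Now
Lemma~\ref{lem:flag} shows that the $\xi_k'$ are the growth rates
of~$L$.
\end{proof}

\section{Hausdorff spectra for the lower \texorpdfstring{$p$}{p}-series}
\label{sec:hausdorff}

We retain $G$, $U=P_j(G)$, $L$, the frame $(x_1,\ldots,x_d)$ and the
growth rates $\xi_1,\ldots,\xi_d$ from the proof of
Theorem~\ref{thm:group}. The use of an echelon basis in the next lemma
is taken from \cite[Thm.~3.1]{HKT}.

\begin{lemma}\label{lem:sublattice}
For every $\Z_p$-submodule $K$ of $L$ there is a set
$S\subseteq\{1,\ldots,d\}$ of size $\dim(K)$ such that
\[
  \log_p\lvert K:K\cap L_i\rvert=i\sum_{k\in S}\xi_k+O(1).
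\]
\end{lemma}

\begin{proof}
Put $F_k=\Z_px_1\oplus\ldots\oplus\Z_px_k$, and let $S$ be the set of
those $k$ for which $(K\cap F_k)/(K\cap F_{k-1})$ is non-zero, hence
isomorphic to~$\Z_p$. For $k\in S$ let $y_k\in K\cap F_k$ represent a
generator of this quotient, and for $k\notin S$ put $y_k=x_k$. Then
$(y_k)_{k\in S}$ is a basis of $K$, and $y_1,\ldots,y_d$ is a basis
of~$V$. Each $y_k$ is a $\Q_p$-linear combination of $x_1,\ldots,x_k$,
and each $x_k$ is one of $y_1,\ldots,y_k$. As $\xi_1\le\ldots\le\xi_d$,
this implies
\[
  L_i\sim\bigoplus_{k=1}^dp^{\lfloor i\xi_k\rfloor}\Z_p\,x_k
  \sim\bigoplus_{k=1}^dp^{\lfloor i\xi_k\rfloor}\Z_p\,y_k .
\]
Intersecting with $K$ gives
$K\cap L_i\sim\bigoplus_{k\in S}p^{\lfloor i\xi_k\rfloor}\Z_p\,y_k$,
and the claim follows on taking indices in~$K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
By (F2), the group $H\cap U$ has an open uniform subgroup~$K$, and by
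(F3) this is a sublattice of~$L$. For $i\ge j$, the set
$K\cap P_i(G)=K\cap L_{i-j}$ has the same index in $K$ as a subgroup
and as a sublattice, because both indices can be found by counting
cosets of $K^{p^n}=p^nK$ for large~$n$. This index differs from
$\lvert H:H\cap P_i(G)\rvert=\lvert HP_i(G):P_i(G)\rvert$ by a factor
of at most $\lvert H:K\rvert$. Lemma~\ref{lem:sublattice} therefore
yields
\[
  \log_p\lvert HP_i(G):P_i(G)\rvert=i\sum_{k\in S}\xi_k+O(1)
\]
for some $S\subseteq\{1,\ldots,d\}$. It remains to divide by
$\log_p\lvert G:P_i(G)\rvert$, which equals $i\sigma+O(1)$ by
Corollary~\ref{cor:index}, and to let $i$ tend to infinity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:landau}]
Let $b_1,\ldots,b_r$ be the denominators of the distinct growth rates,
and let $\ell$ be their least common multiple. By
Theorem~\ref{thm:lattice}(4) we have $b_1+\ldots+b_r\le d$. So $\ell$
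is the order of a permutation of $d$ points, and $\ell\le g(d)$. For
every $S\subseteq\{1,\ldots,d\}$, the number $\ell\sum_{k\in S}\xi_k$
is an integer between $0$ and $\ell d$. By
Theorem~\ref{thm:spectrum}, the spectrum has at most $\ell d+1$
elements.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $q_1<\ldots<q_m$ be the first $m$ primes. In \cite[Ex.~3.2]{HKT}
one finds a metabelian $p$-adic analytic pro-$p$ group $G_m$ of
dimension $d_m=1+q_1+\ldots+q_m$ whose spectrum has at least
$q_1\cdots q_m$ elements. As noted there, the Prime Number Theorem
gives $\log(q_1\cdots q_m)=(1+o(1))\,q_m$ and
$d_m=(1+o(1))\,q_m^{\,2}/(2\log q_m)$. Consequently
\[
  \log\lvert\hspec^{\mathcal{L}}(G_m)\rvert
  \ge(1+o(1))\sqrt{d_m\log d_m}\qquad\text{as }m\to\infty .
\]
By Landau's theorem, this agrees to first order with the logarithm of
the upper bound in Corollary~\ref{cor:landau}.
\end{remark}

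\end{document}
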